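\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\lv}{\boldsymbol\lambda}
\newcommand{\lb}{\bar\lambda}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title{On the determinantal structure of joint moments of overlaps\\ for the complex Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akemann, Tribe, Tsareas and Zaboronski showed that the mean of one eigenvector overlap of an $N\times N$ complex Ginibre matrix, conditioned on $k$ eigenvalues, is given by an explicit determinant. We extend their theorem to products of any number of overlaps. More generally, we treat all products of alternating traces of spectral projections and their adjoints in which no factor is repeated. For every $N$ the answer is a single $k\times k$ determinant. Its entries are commuting matrices, given in closed form by exponential polynomials.

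We deduce a formula with exponentially small error inside the spectrum, valid from microscopic to macroscopic separation of the eigenvalues. We also obtain the local bulk and edge scaling limits, and algebraic asymptotics on the global scale. This answers a question of Bourgade and Dubach on extending their second moment formulae.
\end{abstract}

\section{Introduction and Motivation}

Let $M$ be an $N\times N$ matrix of independent standard complex Gaussian variables, $\E|M_{ij}|^2=1$. Ginibre \cite{ginibre} found that its eigenvalues $\Lambda_1,\dots,\Lambda_N$, listed in uniformly random order, have the density
\begin{equation}\label{density}
\frac1{Z_N}\prod_{i>j}|\lambda_i-\lambda_j|^2\,e^{-\sum_j|\lambda_j|^2},\qquad Z_N=\pi^N\prod_{j=1}^Nj!,
\end{equation}
and the correlation functions
\begin{equation}\label{rho}
\rho^{(N,k)}(\lambda_1,\dots,\lambda_k)=\prod_{i=1}^k\frac{e^{-|\lambda_i|^2}}{\pi}\,
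\det_{1\le i,j\le k}\big(e_{N-1}(\lambda_i\lb_j)\big),\qquad e_n(x)=\sum_{m=0}^n\frac{x^m}{m!}.
\end{equation}
Choose right and left eigenvectors with $MR_a=\Lambda_aR_a$, $L_a^\dagger M=\Lambda_aL_a^\dagger$ and $L_a^\dagger R_b=\delta_{ab}$. Let $\Pi_a=R_aL_a^\dagger$ be the spectral projections. Following Chalker and Mehlig \cite{CM}, the non-orthogonality of the eigenvectors is measured by the overlaps
\[
O_{ab}=(L_a^\dagger L_b)(R_b^\dagger R_a)=\tr\Pi_a\Pi_b^\dagger .
\]

Products of overlaps appear as soon as one follows several eigenvalues at once. If $M$ is moved in the direction of an independent copy $M'$, the eigenvalues have velocities $v_a=L_a^\dagger M'R_a$. Given $M$, these are Gaussian with covariance matrix $O$. For index sets $I,J$ of equal size, Wick's formula gives
\begin{equation}\label{velocity}
\E\Big(\prod_{a\in I}v_a\prod_{b\in J}\bar v_b\,\Big|\,M\Big)=\sum_{\sigma}\prod_{a\in I}O_{a\sigma(a)},
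\end{equation}
where $\sigma$ runs over the bijections from $I$ to $J$. One of the terms for $I=J=\{1,\dots,p\}$ is $O_{11}\cdots O_{pp}$, the product of $p$ squared condition numbers. The aim of this paper is to compute the expectation of each term of \eqref{velocity}, given any set of eigenvalues that includes those labelled by $I\cup J$.

For a single overlap the problem was solved by Akemann, Tribe, Tsareas and Zaboronski \cite{ATTZ}, building on \cite{CM,WS}. They obtained a determinantal formula for all $N$ and $k$ from the LDU decomposition of a tri-diagonal moment matrix, and took its limits at the origin and at the edge. Other bulk points are treated in \cite{ATTZ2}. Their theorem has since been carried over to the induced Ginibre and spherical ensembles by Noda \cite{Noda}, and a Pfaffian version for the symplectic ensemble was given by Akemann, Byun and Noda \cite{ABN}. The law of one diagonal overlap is known \cite{BD,Fyodorov} and is universal \cite{Osman}. Mean overlaps in further symmetry classes have been calculated by the replica method in \cite{CXR}.

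Less is known about products. Bourgade and Dubach \cite{BD} computed the means of $O_{11}O_{22}$ and $|O_{12}|^2$ given two eigenvalues. Their result is exact if one eigenvalue is at the origin, and holds to leading order in the bulk at microscopic and mesoscopic separation. In \cite[Section 1.5]{BD} they raise the question of joint moments with arbitrarily many conditioned eigenvalues, and note that the recursions involved are not expected to be explicitly solvable in general. Crawford and Rosenthal \cite{CR} treat products of any order, in the limit $N\to\infty$ with all eigenvalues at macroscopic distance from each other and from the edge. Their answer involves polynomials which are determined recursively.

Theorem \ref{main} below is a closed formula for products of any order, for every $N$ and $k$, at arbitrary distinct positions of the eigenvalues. With no overlaps it is \eqref{rho}, and with one overlap it evaluates the two quantities of \cite[Theorem 1]{ATTZ}. To our knowledge, the formula for general positions and its edge limit are new already for two overlaps, and the microscopic bulk limit is new for three or more.

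Section \ref{results} states the results and compares them with the known cases. The proofs are in Section \ref{proofs}, and Section \ref{summary} lists open problems. Appendix \ref{app} re-derives the known average over the triangular part of the Schur form.

Several ingredients come from earlier work. The transfer matrix $T^+$ used below, its commutativity, and the resulting determinant of size of order $N$ with commuting entries are due to Eynard and Prats Ferrer \cite{EPF}. Related transfer matrices appear in \cite{BD,CR}. The companion matrix $T^-$ is, after clearing denominators, the universal Bethe polynomial of Mukhin, Tarasov and Varchenko \cite{MTV}, who identified it with Wilson's Baker function on the Calogero--Moser space \cite{Wilson}. Lemma \ref{null} is an analogue, with twist parameters, of an identity of Purbhoo \cite{Purbhoo}. The new step is to view the moment matrix of the overlap problem as a differential operator whose whole null space is supplied by $T^-$. This reduces the large determinant to one of size $k$. All the algebraic facts that we need are proved directly.

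\section{Statement and Discussion of Results}\label{results}

Fix $1\le k\le N$ and distinct points $\lv=(\lambda_1,\dots,\lambda_k)\in\C^k$, and write $\lambda_{ij}=\lambda_i-\lambda_j$. Fix two sets $I,J\subset\{1,\dots,k\}$ of the same size $p\ge0$. They may intersect or coincide. For bijections $\sigma,\tau:I\to J$ put
\begin{equation}\label{obs}
\OO_{\sigma\tau}=\prod_{a\in I}(L_a^\dagger L_{\sigma(a)})(R_{\tau(a)}^\dagger R_a).
\end{equation}
This defines a $p!\times p!$ matrix $\OO$, with diagonal entries $\OO_{\sigma\sigma}=\prod_{a\in I}O_{a\sigma(a)}$. A general entry is the product, over the cycles of $\tau^{-1}\sigma$, of the traces $\tr(\Pi_a\Pi^\dagger_{\sigma(a)}\Pi_{\tau^{-1}\sigma(a)}\cdots)$. We study the matrix of \emph{conditional moments}
\begin{equation}\label{defD}
D^{(N,k)}_{IJ}(\lv)=\E(\OO\mid\Lambda_1=\lambda_1,\dots,\Lambda_k=\lambda_k)\,\rho^{(N,k)}(\lv).
\end{equation}
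The functions $D^{(N,k)}_{11}$ and $D^{(N,k)}_{12}$ of \cite{ATTZ} are the cases $I=J=\{1\}$ and $I=\{1\}$, $J=\{2\}$. Each $\Pi_a$ and each $\Pi_b^\dagger$ occurs at most once in \eqref{obs}. Some restriction of this kind is needed: by \cite[Theorem 2.2]{BD}, the conditional mean of $O_{11}^2$ is infinite for $k<N$.

Let $\epsilon_+=1$ and $\epsilon_-=\sgn$ be the trivial and the sign character of the symmetric group $\Sym_I$. Define two $p!\times p!$ matrices by
\begin{equation}\label{defT}
T^\pm(z,w)_{\sigma\tau}=\epsilon_\pm(\sigma^{-1}\tau)\prod_{a\in I}
\left(\delta_{\sigma(a),\tau(a)}\pm\frac1{(z-\lambda_a)(w-\lb_{\sigma(a)})}\right).
\end{equation}
They have at most simple poles at $z=\lambda_a$, $a\in I$, and at $w=\lb_b$, $b\in J$. We evaluate them at the conditioned points, taking the residue where there is a pole:
\begin{equation}\label{defTij}
T^\pm_j(z)=\lim_{w\to\lb_j}(w-\lb_j)^{\ind_{j\in J}}\,T^\pm(z,w),\qquad
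T^\pm_{ij}=\lim_{z\to\lambda_i}(z-\lambda_i)^{\ind_{i\in I}}\,T^\pm_j(z).
\end{equation}
Thus each $T^\pm_{ij}$, $1\le i,j\le k$, is a $p!\times p!$ matrix whose entries are polynomials in the $1/\lambda_{lm}$ and their conjugates. Scalars are identified with multiples of the identity matrix.

When all eigenvalues are given, the mean of $\OO$ is an ordered product of these matrices:
\begin{equation}\label{quenched}
\E(\OO\mid\Lambda_1=\lambda_1,\dots,\Lambda_N=\lambda_N)
=T^+(\lambda_N,\lb_N)\cdots T^+(\lambda_{k+1},\lb_{k+1})\,T^+_{kk}\cdots T^+_{11}.
\end{equation}
For $p=1$ this is the formula of Chalker and Mehlig. In general it is a residue of the triangular integral computed in \cite{EPF}; a proof is included in Appendix \ref{app}.

All these matrices commute. To state this precisely, let matrices act on functions $f$ of the bijection $\sigma$. For distinct $a,b\in I$ put
\[
(s_{ab}f)(\sigma)=f(\sigma\circ(a\,b)),\qquad (y_af)(\sigma)=\lb_{\sigma(a)}f(\sigma),\qquad
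H_a=y_a+\sum_{b\in I\setminus\{a\}}\frac{s_{ab}}{\lambda_{ab}}.
\]
The $H_a$ are Gaudin Hamiltonians, cf.\ \cite{MTV}.

\begin{lemma}[Commutativity and local expansion]\label{comm}
The matrices $H_a$, $a\in I$, generate a commutative unital algebra $\A$, which contains all $T^+(z,w)$ and $T^-(z,w)$. If $U_a^\pm(w)$ is the residue of $T^\pm(z,w)$ at $z=\lambda_a$, then
\begin{equation}\label{laurent}
T^\pm(z,w)=\frac{U_a^\pm(w)}{z-\lambda_a}\pm(w-H_a)U_a^\pm(w)+O(z-\lambda_a).
\end{equation}
\end{lemma}

Determinants with entries in $\A$ are therefore well defined, and are again elements of $\A$. The remaining notation for the main result is the weight
\[
\Omega=\prod_{i=1}^k\frac{e^{-|\lambda_i|^2}}{\pi}\,T^+_{ii}
\]
and the scalar function
\begin{equation}\label{kappa}
\kappa^{(N)}(u,v\mid x)=\frac{e_{N-1}(uv)-(u/x)^Ne_{N-1}(xv)}{u-x}.
\end{equation}
This function is a polynomial in $u$. Its value at $u=x$ is $-f_{N-1}(xv)/x$, where $f_n(x)=(n+1)e_n(x)-xe_{n-1}(x)$ as in \cite{ATTZ}, and $e_{-1}=0$.

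\begin{thm}[Determinantal structure of conditional moments]\label{main}
For all $1\le k\le N$, all $I,J\subset\{1,\dots,k\}$ with $|I|=|J|$, and all distinct non-zero $\lambda_1,\dots,\lambda_k$,
\begin{equation}\label{mainformula}
D^{(N,k)}_{IJ}(\lv)=\Big(\prod_{a\in I}\lambda_a\Big)\;\Omega\,\det_{1\le i,j\le k}\big(K^{(N)}_{ij}\big),
\end{equation}
where the kernel takes values in $\A$ and is given by
\begin{equation}\label{kernel}
K^{(N)}_{ij}=\ind_{j\notin J}\,e_{N-1}(\lambda_i\lb_j)+\sum_{a\in I}\kappa^{(N)}(\lambda_i,\lb_j\mid\lambda_a)\,T^-_{aj}.
\end{equation}
The case in which one of the points is zero follows by continuity.
\end{thm}

\noindent{\bf Remark.} The kernel in \eqref{rho} is the Taylor polynomial of degree $N-1$ of $t\mapsto e^{t\lb_j}$, evaluated at $\lambda_i$. The kernel \eqref{kernel} is obtained in the same way from $e^{t\lb_j}T_j^-(t)$. For $I=J=\{1\}$ we have $T^\pm_{11}=\pm1$ and $\lambda_1K^{(N)}_{11}=f_{N-1}(|\lambda_1|^2)$. Eliminating the first row and column then gives the prefactor $\pi^{-1}e^{-|\lambda_1|^2}f_{N-1}(|\lambda_1|^2)$ of \cite[Theorem 1]{ATTZ}, times a determinant of size $k-1$.
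\medskip

Inside the disc of radius $\sqrt N$, the dependence on $N$ reduces to a polynomial factor. Put
\begin{equation}\label{bulk}
D^{(bulk,k)}_{IJ}(\lv)=(-1)^p\,\Omega\det_{1\le i,j\le k}\big(K^{(bulk)}_{ij}\big),\qquad
K^{(bulk)}_{ij}=e^{\lambda_i\lb_j}\,T^-_{ij},
\end{equation}
and
\begin{equation}\label{defQ}
Q_N=\det_{a,b\in I}(q_{ab}),\qquad q_{aa}=N-\lambda_aH_a,\qquad q_{ab}=\frac{\lambda_a}{\lambda_{ab}}\quad(a\ne b).
\end{equation}
An empty determinant equals $1$, and $\|\cdot\|$ denotes the operator norm.

\begin{cor}[Conditional moments in the bulk]\label{corbulk}
There is a constant $C$, depending only on $k$, with the following property. If $h\ge1$, $0<\delta\le1$, $|\lambda_i|\le\sqrt N-h$ for all $i$, and $|\lambda_{ij}|\ge\delta$ for all $i\neq j$, then
\begin{equation}\label{interior}
\big\|D^{(N,k)}_{IJ}(\lv)-Q_N\,D^{(bulk,k)}_{IJ}(\lv)\big\|\le C(N/\delta)^Ce^{-h^2/2}.
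\end{equation}
In particular, for $|z_0|<1$ and locally uniformly in distinct $\lambda_1,\dots,\lambda_k$,
\begin{equation}\label{bulklimit}
\lim_{N\to\infty}N^{-p}D^{(N,k)}_{IJ}(\sqrt Nz_0+\lv)=(1-|z_0|^2)^p\,D^{(bulk,k)}_{IJ}(\lv).
\end{equation}
\end{cor}

For $I=\{1\}$ and $J=\{2\}$ we get $Q_N=N-\lambda_1\lb_2$, the factor found by Chalker and Mehlig. To compare with \cite{BD}, take $k=2$ and $I=J=\{1,2\}$, with the identity bijection listed first. Put $\zeta=|\lambda_{12}|^2$ and $\mu=(N-|\lambda_1|^2)(N-|\lambda_2|^2)$. Then
\[
T^\pm_{11}=T^\pm_{22}=\frac1\zeta\begin{pmatrix}1\pm\zeta&\pm1\\ \pm1&1\end{pmatrix},\qquad
T^-_{12}=T^-_{21}=-\frac1\zeta\begin{pmatrix}1&-1\\-1&1+\zeta\end{pmatrix},
\]
\[
D^{(bulk,2)}_{IJ}=\frac1{\pi^2\zeta^2}\begin{pmatrix}1+\zeta^2-e^{-\zeta}&\zeta\\ \zeta&1-e^{-\zeta}\end{pmatrix},\qquad
Q_N=\begin{pmatrix}\mu&-N\\-N&\mu+N\zeta\end{pmatrix}.
\]
Suppose that $|\lambda_1|,|\lambda_2|\le r\sqrt N$ with $r<1$ fixed, and that $\zeta$ is bounded below by a fixed power of $N$. Dividing by $\rho^{(N,2)}$, which is the case $p=0$, we obtain for some $c>0$
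\begin{align}
\E(O_{11}O_{22}\mid\lambda_1,\lambda_2)&=\frac{\mu(1+\zeta^2-e^{-\zeta})-N\zeta}{\zeta^2(1-e^{-\zeta})}+O(e^{-cN}),\label{second}\\
\E(|O_{12}|^2\mid\lambda_1,\lambda_2)&=\frac{\mu}{\zeta^2}-\frac{N}{\zeta(e^{\zeta}-1)}+O(e^{-cN}).
\end{align}
The terms proportional to $\mu$ are exactly those of \cite[Theorem 1.4]{BD}.

At the edge, let $F(a)=\frac12\operatorname{erfc}(a/\sqrt2)$, and define the entire function
\[
\kappa^{(edge)}(u,v\mid x)=\frac{e^{uv}F(u+v)-e^{(x^2-u^2)/2+xv}F(x+v)}{u-x}.
\]

\begin{cor}[Local edge scaling limit]\label{coredge}
For every real $\theta$, locally uniformly in distinct $\lambda_1,\dots,\lambda_k$,
\[
\lim_{N\to\infty}N^{-p/2}D^{(N,k)}_{IJ}\big(e^{i\theta}(\sqrt N+\lv)\big)=\Omega\det_{1\le i,j\le k}\big(K^{(edge)}_{ij}\big),
\]
where
\[
K^{(edge)}_{ij}=\ind_{j\notin J}\,e^{\lambda_i\lb_j}F(\lambda_i+\lb_j)+\sum_{a\in I}\kappa^{(edge)}(\lambda_i,\lb_j\mid\lambda_a)\,T^-_{aj}.
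\]
\end{cor}

For $k=p=1$ the limit is $-\pi^{-1}(F'(a)+aF(a))$ with $a=\lambda_1+\lb_1$, in agreement with \cite{WS,ATTZ}.

For well separated eigenvalues the determinant in \eqref{bulk} reduces to its diagonal term.

\begin{cor}[Algebraic asymptotics and factorisation]\label{coralg}
If $|\lambda_{ij}|\ge d\ge1$ for all $i\ne j$, then
\begin{equation}\label{alg}
D^{(bulk,k)}_{IJ}(\lv)=\frac{(-1)^p}{\pi^k}\prod_{i=1}^kT^+_{ii}T^-_{ii}+O(e^{-d^2}),
\end{equation}
with an implied constant depending only on $k$. If $\lambda_i=\sqrt Nz_i$ with fixed distinct $z_i$ in the open unit disc, then for some $c>0$
\begin{equation}\label{global}
D^{(N,k)}_{IJ}(\lv)=\frac{(-1)^p}{\pi^k}\,Q_N\prod_{i=1}^kT^+_{ii}T^-_{ii}+O(e^{-cN}).
\end{equation}
\end{cor}

The main term of \eqref{global} is a Laurent polynomial in $N$. So on the macroscopic scale studied in \cite{CR}, the expansion in $1/N$ terminates. For $p=1$ the main terms are
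\[
\frac{N-|\lambda_1|^2}{\pi^k}\prod_{m=2}^k\Big(1-\frac1{|\lambda_{m1}|^4}\Big)
\qquad\text{and}\qquad
-\frac{N-\lambda_1\lb_2}{\pi^k|\lambda_{12}|^4}\prod_{m=3}^k\Big(1-\frac1{\lambda_{m1}^2\lb_{m2}^2}\Big),
\]
which is the factorisation on the global scale conjectured at the end of \cite[Section 2]{ATTZ}. Combining the first expression with \eqref{second} gives
\[
\lim_{N\to\infty}\operatorname{Cov}\big(O_{11},O_{22}\mid\Lambda_1=\sqrt Nz_1,\ \Lambda_2=\sqrt Nz_2\big)
=\frac{3(1-|z_1|^2)(1-|z_2|^2)-|z_1-z_2|^2}{|z_1-z_2|^4}.
\]
This covariance takes both signs. It is smaller than the product of the means by a factor of order $N^2$, so it cannot be read off from leading order results.

\section{Proofs}\label{proofs}

\subsection{Set-up for the proof of Theorem \ref{main}. The moment matrix}\label{setup}

We use Lemma \ref{comm}, whose proof in Section \ref{prooflemma} is independent of this subsection. Put $n=N-k$, and write $[t^m]f$ for the $m$-th Taylor coefficient of $f$ at zero. Let
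\[
\Delta=\prod_{1\le j<i\le k}\lambda_{ij},\qquad \chi(z)=\prod_{i=1}^k(z-\lambda_i),\qquad \bar\chi(w)=\prod_{i=1}^k(w-\lb_i).
\]
By \eqref{defT}, the function
\[
P(z,w)=\chi(z)\bar\chi(w)T^+(z,w)=\sum_{q=0}^kP_q(z)w^q
\]
is a polynomial, with coefficients in $\A$. Since $T^+(z,w)=1+w^{-1}\sum_{a\in I}(z-\lambda_a)^{-1}+O(w^{-2})$ as $w\to\infty$, its two top coefficients are scalar:
\begin{equation}\label{top}
P_k=\chi,\qquad P_{k-1}(z)=\chi(z)\Big(\sum_{a\in I}\frac1{z-\lambda_a}-\sum_{j=1}^k\lb_j\Big).
\end{equation}
Integrating \eqref{quenched} against \eqref{density} over the last $n$ eigenvalues gives
\begin{equation}\label{integral}
D^{(N,k)}_{IJ}=\frac{N!\,\pi^k}{n!\,Z_N}\,\Omega\,|\Delta|^2\int_{\C^n}\prod_{l>m}|z_l-z_m|^2\prod_{m=1}^nP(z_m,\bar z_m)e^{-|z_m|^2}\,d^2z_m .
\end{equation}
To justify the iterated integration, note that $|\OO_{\sigma\tau}|\le\frac12\big(\prod_{a\in I}O_{aa}+\prod_{b\in J}O_{bb}\big)$ by the Cauchy--Schwarz inequality. The two terms are non-negative entries of $\OO$ for the pairs $(I,I)$ and $(J,J)$. For them \eqref{integral} holds by Tonelli's theorem, and it is finite. Formula \eqref{integral} also shows that $D^{(N,k)}_{IJ}$ is continuous on configurations of distinct points.

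Introduce the differential operator of order $k$
\begin{equation}\label{defL}
(\LL f)(t)=\sum_{q=0}^k\frac{d^q}{dt^q}\big(P_q(t)f(t)\big),\qquad \LL_{ij}=[t^i]\,\LL t^j\in\A\quad(i,j\ge0).
\end{equation}
Every polynomial $f$ satisfies $\pi^{-1}\int\bar z^mf(z)e^{-|z|^2}d^2z=f^{(m)}(0)$. Hence the moment matrix is
\[
\frac1\pi\int_\C\bar z^iz^jP(z,\bar z)e^{-|z|^2}d^2z=i!\,\LL_{ij}.
\]
Andr\'eief's identity is proved by expanding the two Vandermonde determinants, so it holds over the commutative algebra $\A$. It turns \eqref{integral} into
\begin{equation}\label{big}
D^{(N,k)}_{IJ}=\Omega\,|\Delta|^2\,\frac{\prod_{i=0}^{n-1}i!}{\prod_{i=0}^{N-1}i!}\,\det_{0\le i,j<n}(\LL_{ij}).
\end{equation}
From \eqref{top} and \eqref{defL} we also have
\begin{equation}\label{band}
\LL_{ij}=0\quad\text{for }j>i+k,\qquad \LL_{i,i+k}=\chi(0)\frac{(i+k)!}{i!}.
\end{equation}

\subsection{The proof of Lemma \ref{comm}}\label{prooflemma}

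In this subsection $a,b,c$ denote distinct elements of $I$. We have $s_{ab}y_a=y_bs_{ab}$ and $s_{ab}y_c=y_cs_{ab}$, as well as $[s_{ac},s_{ab}]=[s_{ab},s_{bc}]=-[s_{ac},s_{bc}]$. Therefore
\[
[H_a,H_b]=\frac{[y_a+y_b,s_{ab}]}{\lambda_{ba}}
+\sum_{c}[s_{ab},s_{bc}]\Big(\frac1{\lambda_{ab}\lambda_{bc}}-\frac1{\lambda_{ac}\lambda_{ab}}-\frac1{\lambda_{ac}\lambda_{bc}}\Big)=0,
\]
because $\lambda_{ac}=\lambda_{ab}+\lambda_{bc}$. So $\A$ is commutative.

Fix the sign, and let $g\in\Sym_I$ act by $(\hat gf)(\sigma)=f(\sigma\circ g)$. Expanding the product in \eqref{defT} gives
\begin{equation}\label{expand}
T^\pm(z,w)=\sum_{A\subset I}\frac{G_A}{\prod_{a\in A}(z-\lambda_a)},\qquad
G_A=(\pm1)^{|A|}\prod_{a\in A}(w-y_a)^{-1}\sum_{g\in\Sym_A}\epsilon_\pm(g)\hat g .
\end{equation}
Fix $a$. Below, $B$ runs over the subsets of $I\setminus\{a\}$. We write $B+a$ for $B\cup\{a\}$, $B-b$ for $B\setminus\{b\}$, and $c_B=\prod_{b\in B}\lambda_{ab}^{-1}$. The residue and the constant term of \eqref{expand} at $z=\lambda_a$ are
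\[
U_a=\sum_Bc_BG_{B+a},\qquad V_a=\sum_Bc_B\Big(G_B-\sum_{b\in B}\frac{G_{B+a}}{\lambda_{ab}}\Big).
\]
We need two relations:
\begin{align}
\pm(w-y_a)G_{B+a}&=G_B\Big(1\pm\sum_{b\in B}s_{ab}\Big)=G_B\pm\sum_{b\in B}s_{ab}G_{B-b+a},\label{rel1}\\
s_{ab}G_{B+a}&=\pm G_{B+a}\qquad(b\in B).\label{rel2}
\end{align}
The first equality in \eqref{rel1} is the decomposition of $\Sym_{B+a}$ into cosets of $\Sym_B$. The second follows from $s_{ab}G_Bs_{ab}=G_{B-b+a}$. Relation \eqref{rel2} holds because $s_{ab}$ commutes with the product in $G_{B+a}$ and multiplies the sum by $\pm1$. From \eqref{rel1} and \eqref{rel2}, respectively,
\begin{align*}
\pm(w-y_a)U_a&=\sum_Bc_BG_B\pm\sum_{b}\frac{s_{ab}}{\lambda_{ab}}\sum_{B\not\ni b}c_BG_{B+a},\\
\pm\sum_{b}\frac{s_{ab}}{\lambda_{ab}}U_a&=\sum_Bc_B\sum_{b\in B}\frac{G_{B+a}}{\lambda_{ab}}\pm\sum_{b}\frac{s_{ab}}{\lambda_{ab}}\sum_{B\not\ni b}c_BG_{B+a}.
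\end{align*}
Subtracting gives $\pm(w-H_a)U_a=V_a$, which is \eqref{laurent}.

By partial fractions,
\begin{equation}\label{pf}
T^\pm(z,w)=1+\sum_{a\in I}\frac{U_a(w)}{z-\lambda_a}.
\end{equation}
So we also have $V_a=1+\sum_{b\ne a}U_b/\lambda_{ab}$, and hence
\[
wU_a=\pm1+H_aU_a\pm\sum_{b\neq a}\frac{U_b}{\lambda_{ab}}.
\]
The rational functions $U_a(w)$ vanish at infinity. The last identity determines the coefficients of their expansions in $1/w$ recursively, and shows that all of them lie in $\A$. Thus $U_a(w)\in\A$ for large $w$, and then for every $w$ which is not a pole. By \eqref{pf}, $T^\pm(z,w)\in\A$. The limits \eqref{defTij} lie in $\A$ as well. \qed

\subsection{The kernel for $N<\infty$}

From now on the $\lambda_i$ are non-zero. For $1\le j\le k$ define
\[
\psi_j(t)=e^{t\lb_j}\,T^-_j(t),\qquad \phi_j(t)=\frac{\psi_j(t)}{\chi(t)}.
\]
These $\A$-valued functions are meromorphic on $\C$ and holomorphic near zero.

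\subsubsection{The null space of $\LL$}

\begin{lemma}\label{null}
For $v\notin\{\lb_b:b\in J\}$,
\begin{equation}\label{key}
\LL\left(\frac{e^{tv}\,T^-(t,v)}{\chi(t)}\right)=\bar\chi(v)\,e^{tv}.
\end{equation}
Consequently $\LL\phi_j=0$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
Call the left hand side $g(t)$. We have $\sum_qw^qP_q(t)/\chi(t)=\bar\chi(w)T^+(t,w)$. So each $P_q/\chi$ is rational, has poles only at the $\lambda_a$ with $a\in I$, and tends to the coefficient of $w^q$ in $\bar\chi(w)$ as $t\to\infty$. It follows that
\[
e^{-tv}g(t)=\sum_q\Big(\frac d{dt}+v\Big)^q\Big(\frac{P_q(t)}{\chi(t)}\,T^-(t,v)\Big)
\]
is rational, has no poles other than these, and tends to $\bar\chi(v)$ at infinity. By Liouville's theorem it is enough to show that $g$ is regular at each $\lambda_a$, $a\in I$.

Let $w\notin\{\lb_b:b\in J\}$. Integrating by parts on a small circle and then using \eqref{laurent} and commutativity, we get
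\begin{align*}
\Res_{t=\lambda_a}e^{-tw}g(t)&=\bar\chi(w)\Res_{t=\lambda_a}e^{t(v-w)}\,T^+(t,w)T^-(t,v)\\
&=\bar\chi(w)e^{\lambda_a(v-w)}\big[(v-w)+(w-H_a)-(v-H_a)\big]U_a^+(w)U_a^-(v)=0.
\end{align*}
If $\sum_{m\ge0}g_m(t-\lambda_a)^{-m-1}$ is the principal part of $g$, this residue equals $e^{-\lambda_aw}\sum_mg_m(-w)^m/m!$. Hence all $g_m$ vanish, and \eqref{key} follows.

Finally, multiply \eqref{key} by $(v-\lb_j)^{\ind_{j\in J}}$ and let $v\to\lb_j$. The left hand side tends to $\LL\phi_j$ and the right hand side to zero.
\end{proof}

\subsubsection{The Wronskian}

Let $W(t)=\det(\phi_j^{(i)}(t))_{0\le i<k,\,1\le j\le k}$. The operator $\LL$ has the form $\chi\,\partial^k+(k\chi'+P_{k-1})\,\partial^{k-1}+\cdots$. Abel's formula, which holds over $\A$, gives $\chi W'=-(k\chi'+P_{k-1})W$. By \eqref{top},
\[
\chi(t)^kW(t)=\gamma\,\frac{e^{t\sum_j\lb_j}}{\prod_{a\in I}(t-\lambda_a)}
\]
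for a constant $\gamma\in\A$. The left hand side is the Wronskian of $\psi_1,\dots,\psi_k$, and we find $\gamma$ by letting $t\to\infty$. By \eqref{defT}, the expansion of $T^-(t,w)$ in $1/t$ begins with $1-t^{-1}\sum_{b\in J}(w-\lb_b)^{-1}$. Therefore
\[
\psi_j^{(i)}(t)=e^{t\lb_j}(-1/t)^{\ind_{j\in J}}\big(\lb_j^{\,i}+O(1/t)\big),
\]
and $\gamma=(-1)^p\bar\Delta$.

For $m\ge0$ let $\Phi_m=([t^{m+i}]\phi_j)_{0\le i<k,\,1\le j\le k}$. Setting $t=0$ we obtain
\begin{equation}\label{phi0}
\det\Phi_0=\frac{W(0)}{\prod_{i=0}^{k-1}i!}=\frac{\bar\Delta}{\chi(0)^k\,\prod_{a\in I}\lambda_a\,\prod_{i=0}^{k-1}i!}.
\end{equation}
In particular $\det\Phi_0$ is a non-zero scalar.

\subsubsection{Reduction to a determinant of size $k$}

We use the classical device of expressing a banded determinant through solutions of the associated recursion. Let $E=(\LL_{ij})_{0\le i<n,\,0\le j<N}$ and $\Phi=([t^i]\phi_j)_{0\le i<N,\,1\le j\le k}$. Lemma \ref{null} and \eqref{band} give $E\Phi=0$. Split $E$ into blocks of columns in two ways, and $\Phi$ into blocks of rows:
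\[
E=(E_1\ \ *)=(*\ \ E_2),\qquad \Phi=\begin{pmatrix}\Phi_0\\ \Phi'\end{pmatrix},
\]
where $E_1$ and $E_2$ are $n\times n$. Then $E_1$ is the matrix in \eqref{big}, and $E_2=(\LL_{i,j+k})_{0\le i,j<n}$ is lower triangular by \eqref{band}. The last $k$ rows of $\Phi$ form $\Phi_n$. Hence we have the identity of $N\times N$ matrices
\[
\begin{pmatrix}E_1&*\\0&1_k\end{pmatrix}\begin{pmatrix}0&\Phi_0\\1_n&\Phi'\end{pmatrix}
=\begin{pmatrix}E_2&0\\ *&\Phi_n\end{pmatrix},
\]
in which the first $n$ rows of the first factor form $E$. Taking determinants,
\[
(-1)^{nk}\det E_1\,\det\Phi_0=\chi(0)^n\prod_{i=0}^{n-1}\frac{(i+k)!}{i!}\;\det\Phi_n .
\]
This is trivially true for $n=0$ too. Substitute it and \eqref{phi0} into \eqref{big}. All the factorials cancel, and $(-1)^{nk}\chi(0)^N=(-1)^k\prod_i\lambda_i^N$. So
\begin{equation}\label{small}
D^{(N,k)}_{IJ}=\Big(\prod_{a\in I}\lambda_a\Big)\,\Omega\;(-1)^k\Delta\prod_{i=1}^k\lambda_i^N\;\det\Phi_n .
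\end{equation}

\subsubsection{Identification of the kernel}

For $f$ holomorphic near zero and $u\ne0$, put
\[
f_{<N}(u)=\sum_{m<N}u^m\,[t^m]f=u^N\,[t^{N-1}]\frac{f(t)}{u-t}.
\]
For $f(t)=t^l/(t-x)$ with $l<N$, a geometric sum gives $f_{<N}(u)=(u^l-(u/x)^Nx^l)/(u-x)$. Summing over $l$, we see that $f_{<N}(u)=\kappa^{(N)}(u,v\mid x)$ for $f(t)=e^{tv}/(t-x)$. By \eqref{pf}, $T^-_j(t)=\ind_{j\notin J}+\sum_{a\in I}T^-_{aj}/(t-\lambda_a)$. Therefore
\begin{equation}\label{taylor}
K^{(N)}_{ij}=(\psi_j)_{<N}(\lambda_i)=\lambda_i^N\,[t^{N-1}]\frac{\psi_j(t)}{\lambda_i-t}
=-\lambda_i^N\,[t^{N-1}]\Big(\frac{\chi(t)}{t-\lambda_i}\,\phi_j(t)\Big).
\end{equation}
Write $\chi(t)=\sum_m\chi_mt^{k-m}$, so that $\chi_0=1$. Then
\[
\frac{\chi(t)}{t-\lambda_i}=\sum_{l=0}^{k-1}\Gamma_{il}\,t^{k-1-l},\qquad \Gamma_{il}=\sum_{m=0}^l\chi_m\lambda_i^{l-m}.
\]
Column operations turn $\Gamma$ into the Vandermonde matrix, so $\det\Gamma=\Delta$. By \eqref{taylor}, $K^{(N)}_{ij}=-\lambda_i^N(\Gamma\Phi_n)_{ij}$. Thus
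\[
\det\big(K^{(N)}_{ij}\big)=(-1)^k\Delta\prod_{i=1}^k\lambda_i^N\;\det\Phi_n .
\]
Comparison with \eqref{small} proves Theorem \ref{main}. \qed

\subsection{The proof of Corollary \ref{corbulk}}

By continuity we may assume that the $\lambda_i$ are non-zero. Write the coefficient in \eqref{taylor} as a contour integral around zero, and move the contour to $|t|=\sqrt N$:
\[
\lambda_i^{-N}K^{(N)}_{ij}=\mathcal E_{ij}+\sum_{l=1}^k\Res_{t=\lambda_l}\frac{t^{-N}\psi_j(t)}{t-\lambda_i},\qquad
\mathcal E_{ij}=\frac1{2\pi\mathrm i}\oint_{|t|=\sqrt N}\frac{t^{-N}\psi_j(t)}{\lambda_i-t}\,dt .
\]
For $l\notin I$ we have $\psi_j(\lambda_l)=K^{(bulk)}_{lj}$. For $l\in I$, \eqref{laurent} shows that the constant term of $e^{tv}T^-(t,v)$ at $t=\lambda_l$ is $H_l$ times the residue. Passing to $v=\lb_j$ as in \eqref{defTij},
\[
\psi_j(t)=\Big(\frac1{t-\lambda_l}+H_l\Big)K^{(bulk)}_{lj}+O(t-\lambda_l).
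\]
So the $l$-th residue above equals $\Xi_{il}\,\lambda_l^{-N}K^{(bulk)}_{lj}$, where
\[
\Xi_{il}=\delta_{il}\quad(l\notin I),\qquad \Xi_{il}=\frac1{\lambda_{li}}\quad(l\in I,\ i\ne l),\qquad
\Xi_{ll}=H_l-\frac N{\lambda_l}\quad(l\in I).
\]
Put $r_i=-\lambda_i$ for $i\in I$ and $r_i=1$ otherwise. The columns of $(r_i\Xi_{il})$ with $l\notin I$ are unit vectors, and its $I\times I$ block is $(q_{ab})$. Hence $\det(r_i\Xi_{il})=Q_N$. Theorem \ref{main} now reads
\begin{equation}\label{CB}
D^{(N,k)}_{IJ}=(-1)^p\,\Omega\prod_{l=1}^k\lambda_l^N\;
\det_{1\le i,j\le k}\Big(\sum_lr_i\Xi_{il}\,\lambda_l^{-N}K^{(bulk)}_{lj}+r_i\mathcal E_{ij}\Big).
\end{equation}

The matrix in \eqref{CB} is a product of two matrices. The first is the $k\times2k$ matrix with blocks $(r_i\Xi_{il})$ and $(r_i\delta_{il})$. The second is the $2k\times k$ matrix with blocks $(\lambda_l^{-N}K^{(bulk)}_{lj})$ and $(\mathcal E_{lj})$. Apply the Cauchy--Binet formula. The term which uses no row of $\mathcal E$ contributes exactly $Q_ND^{(bulk,k)}_{IJ}$. Any other term uses the rows $l\in A$ of the first block, for some $A\subsetneq\{1,\dots,k\}$, and $k-|A|$ rows of $\mathcal E$.

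Write $\lesssim$ for an inequality up to a factor $C(N/\delta)^C$. The norms of $r_i$, $r_i\Xi_{il}$ and $T^\pm_{ij}$ are $\lesssim1$. On the contour $|t-\lambda_l|\ge1$ for all $l$, so $\|T_j^-(t)\|\lesssim1$ there. Thus
\[
\|\Omega\|\lesssim e^{-\sum_l|\lambda_l|^2},\qquad
\|K^{(bulk)}_{lj}\|\lesssim e^{(|\lambda_l|^2+|\lambda_j|^2)/2},\qquad
\|\mathcal E_{lj}\|\lesssim N^{-N/2}e^{(N+|\lambda_j|^2)/2}.
\]
With $\varrho_l=|\lambda_l|/\sqrt N$, the contribution of such a term to \eqref{CB} is therefore
\[
\lesssim\prod_{l\notin A}|\lambda_l|^NN^{-N/2}e^{(N-|\lambda_l|^2)/2}
=\prod_{l\notin A}\big(\varrho_l^2e^{1-\varrho_l^2}\big)^{N/2}
\le\prod_{l\notin A}e^{-N(1-\varrho_l)^2/2}\le e^{-h^2/2},
\]
where we used $\log\varrho\le\varrho-1$. This proves \eqref{interior}.

To deduce \eqref{bulklimit}, expand the determinant in \eqref{bulk}:
\begin{equation}\label{perm}
D^{(bulk,k)}_{IJ}=\frac{(-1)^p}{\pi^k}\sum_{g\in\Sym_k}\sgn(g)\,e^{\sum_i\lambda_i(\lb_{g(i)}-\lb_i)}\prod_{i=1}^kT^+_{ii}\,T^-_{i\,g(i)} .
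\end{equation}
Every term is invariant under a common shift of the $\lambda_i$. The shift by $\sqrt Nz_0$ replaces $H_a$ by $H_a+\sqrt N\bar z_0$. It therefore gives $q_{ab}=N(1-|z_0|^2)\delta_{ab}+O(\sqrt N)$, and $N^{-p}Q_N\to(1-|z_0|^2)^p$. Now apply \eqref{interior} with $h=\sqrt N(1-|z_0|)/2$. \qed

\subsection{The proof of Corollary \ref{coredge}}

The map $M\mapsto e^{i\theta}M$ preserves the law of $M$ and its eigenvectors, so we may take $\theta=0$. We first recall the classical limit
\[
e^{-x}e_{N-1}(x)\to F(a),\qquad x=N+a\sqrt N,
\]
which holds locally uniformly in $a\in\C$. At $a=0$ it is the central limit theorem for the Poisson law. The derivative in $a$ of the left hand side is $-\sqrt Ne^{-x}x^{N-1}/(N-1)!$, and this tends locally uniformly to $F'(a)$ by Stirling's formula.

Write $\tilde u=\sqrt N+u$, and similarly $\tilde v$ and $\tilde x$. Locally uniformly on $\C^3$,
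\[
e^{-N-\sqrt N(u+v)}e_{N-1}(\tilde u\tilde v)\to e^{uv}F(u+v),\qquad
e^{-\sqrt N(u-x)}(\tilde u/\tilde x)^N\to e^{(x^2-u^2)/2}.
\]
It follows that
\[
e^{-N-\sqrt N(u+v)}\kappa^{(N)}(\tilde u,\tilde v\mid\tilde x)\to\kappa^{(edge)}(u,v\mid x)
\]
locally uniformly for $u\neq x$. By the maximum principle in $u$, the same holds near $u=x$.

The matrices $T^\pm_{ij}$ do not change under the shift by $\sqrt N$. So the kernel at the shifted points, multiplied by $e^{-N-\sqrt N(\lambda_i+\lb_j)}$, converges to $K^{(edge)}_{ij}$. These factors multiply the determinant by $\prod_ie^{-N-\sqrt N(\lambda_i+\lb_i)}$, which is exactly the factor that $\Omega$ acquires under the shift. Finally, $N^{-p/2}\prod_{a\in I}(\sqrt N+\lambda_a)\to1$. The claim follows from \eqref{mainformula}. \qed

\subsection{The proof of Corollary \ref{coralg}}

The exponential in \eqref{perm} has modulus $\exp(-\frac12\sum_i|\lambda_i-\lambda_{g(i)}|^2)$. A permutation other than the identity moves at least two points, so for it this modulus is at most $e^{-d^2}$. For $d\ge1$ the norms of the $T^\pm_{ij}$ are bounded in terms of $k$. This gives \eqref{alg}.

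For $\lambda_i=\sqrt Nz_i$, both $d$ and $h$ can be taken to be positive multiples of $\sqrt N$, and $\|Q_N\|=O(N^p)$. So \eqref{global} follows from \eqref{interior} and \eqref{alg}. \qed

\section{Summary and Open Problems}\label{summary}

We have computed the conditional expectation of every product \eqref{obs} in the complex Ginibre ensemble at finite $N$, together with its bulk, edge and global asymptotics. The solvability has a simple source. The moment matrix represents the differential operator $\LL$, and the local expansion \eqref{laurent} provides a full set of solutions of $\LL\phi=0$. For $k=p=1$ the solution is $\phi_1(t)=-e^{t\lb_1}/(t-\lambda_1)^2$, whose Taylor coefficients are $-\lambda_1^{-m-2}f_m(|\lambda_1|^2)$. This accounts for the exact solvability of the recursion in \cite[Section 3.4]{ATTZ}, for which an algebraic reason was asked there.

The theorem does not cover products in which a projection is repeated, such as $O_{12}O_{13}$. For these the weight in \eqref{integral} is no longer a polynomial. Since high moments diverge, the joint law of several overlaps also requires a different approach.

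It is natural to expect the limits in Corollaries \ref{corbulk} and \ref{coredge} to be universal, but we have not proved this. Formula \eqref{quenched} and Lemma \ref{comm} do not involve the eigenvalue density, so they also hold in the elliptic Ginibre ensemble, with the triangular entries scaled to unit variance. The limit of weak non-Hermiticity there would be an interesting next case.

\appendix
\section{Appendix: The average over the triangular part}\label{app}

We prove \eqref{quenched} by the column-by-column integration used in \cite{CM,EPF,CR}. The matrix $\OO$ is invariant under unitary conjugation of $M$. Given the eigenvalues, we may therefore replace $M$ by its Schur form $S$. This is upper triangular, with diagonal $\lambda_1,\dots,\lambda_N$ and independent standard complex Gaussian entries above it; see e.g.\ \cite[Section 2.1]{BD}.

Let $X$ be an independent $p\times N$ standard complex Gaussian matrix. For $a\in I$ and $b\in J$, choose deterministic row vectors $\ell_a^{(0)}\in\C^p$, column vectors $m_b^{(0)}\in\C^p$, and generic numbers $\xi_a,\eta_b$. Extend the vectors to $\C^{p+N}$ by appending, respectively,
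\[
\ell_a^{(0)}X(\xi_a-S)^{-1}\qquad\text{and}\qquad(\eta_b-S^\dagger)^{-1}X^\dagger m_b^{(0)} .
\]
Let $\ell_a^{(i)}$ and $m_b^{(i)}$ consist of the first $p+i$ coordinates of the extended vectors. Put $\omega^{(i)}_\sigma=\prod_{a\in I}\ell_a^{(i)}m_{\sigma(a)}^{(i)}$.

Let $c_i\in\C^{p+i-1}$ be the $i$-th column of $X$, followed by $S_{1i},\dots,S_{i-1,i}$. Since $S$ is triangular, the last coordinates of $\ell_a^{(i)}$ and $m_b^{(i)}$ are $\ell_a^{(i-1)}c_i/(\xi_a-\lambda_i)$ and $c_i^\dagger m_b^{(i-1)}/(\eta_b-\lb_i)$. So
\[
\ell_a^{(i)}m_b^{(i)}=\ell_a^{(i-1)}m_b^{(i-1)}+\frac{(\ell_a^{(i-1)}c_i)(c_i^\dagger m_b^{(i-1)})}{(\xi_a-\lambda_i)(\eta_b-\lb_i)} .
\]
The standard Gaussian vector $c_i$ is independent of all $\ell_a^{(i-1)}$ and $m_b^{(i-1)}$. Wick's formula for the average over $c_i$ gives
\[
\E_{c_i}\,\omega^{(i)}=\mathcal T_i\,\omega^{(i-1)},\qquad
(\mathcal T_i)_{\sigma\tau}=\prod_{a\in I}\Big(\delta_{\sigma(a),\tau(a)}+\frac1{(\xi_a-\lambda_i)(\eta_{\sigma(a)}-\lb_i)}\Big).
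\]
Hence $\E\,\omega^{(N)}=\mathcal T_N\cdots\mathcal T_1\,\omega^{(0)}$.

Take the residue of this identity at $\xi_a=\lambda_a$ and $\eta_b=\lb_b$, for all $a\in I$ and $b\in J$. The residues commute with the expectation, because $\omega^{(N)}$ is a polynomial in the Gaussian variables with coefficients rational in $\xi,\eta$.

On the right, only $\mathcal T_a$ has a pole at $\xi_a=\lambda_a$, and only $\mathcal T_b$ has a pole at $\eta_b=\lb_b$. Each of the $2p$ residues differs by a sign from the corresponding one in \eqref{defTij}. We therefore obtain the right hand side of \eqref{quenched}, applied to $\omega^{(0)}$.

On the left, the resolvents have residues $\Pi_a$ and $\Pi_b^\dagger$. So the residue of $\omega^{(N)}_\sigma$ is
\[
\prod_{a\in I}(\ell_a^{(0)}XR_a)\,(L_a^\dagger L_{\sigma(a)})\,(R_{\sigma(a)}^\dagger X^\dagger m^{(0)}_{\sigma(a)}).
\]
By Wick's formula its average over $X$ is $\sum_\tau\OO_{\sigma\tau}\,\omega^{(0)}_\tau$.

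Finally, for any bijection $\tau$ we can choose the initial vectors so that $\ell_a^{(0)}m_b^{(0)}=\delta_{b,\tau(a)}$. Then $\omega^{(0)}$ is the basis vector labelled by $\tau$, and \eqref{quenched} follows. \qed

\begin{thebibliography}{99}
\bibitem{ABN} G.~Akemann, S.-S.~Byun and K.~Noda, \emph{Pfaffian structure of the eigenvector overlap for the symplectic Ginibre ensemble}, arXiv:2407.17935.
\bibitem{ATTZ} G.~Akemann, R.~Tribe, A.~Tsareas and O.~Zaboronski, \emph{On the determinantal structure of conditional overlaps for the complex Ginibre ensemble}, Random Matrices Theory Appl.\ 9 (2020), 2050015; arXiv:1903.09016.
\bibitem{ATTZ2} G.~Akemann, R.~Tribe, A.~Tsareas and O.~Zaboronski, \emph{Determinantal structure and bulk universality of conditional overlaps in the complex Ginibre ensemble}, arXiv:1912.09339.
\bibitem{BD} P.~Bourgade and G.~Dubach, \emph{The distribution of overlaps between eigenvectors of Ginibre matrices}, Probab.\ Theory Related Fields 177 (2020), 397--464; arXiv:1801.01219.
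\bibitem{CM} J.~T.~Chalker and B.~Mehlig, \emph{Eigenvector statistics in non-Hermitian random matrix ensembles}, Phys.\ Rev.\ Lett.\ 81 (1998), 3367--3370.
\bibitem{CXR} Z.~Chen, Z.~Xiao and S.~Ryu, \emph{Universal eigenvector statistics of non-Hermitian random matrices}, arXiv:2609.22079.
\bibitem{CR} N.~Crawford and R.~Rosenthal, \emph{Eigenvector correlations in the complex Ginibre ensemble}, arXiv:1805.08993.
\bibitem{EPF} B.~Eynard and A.~Prats Ferrer, \emph{2-matrix versus complex matrix model, integrals over the unitary group as triangular integrals}, Comm.\ Math.\ Phys.\ 264 (2006), 115--144; arXiv:hep-th/0502041.
\bibitem{Fyodorov} Y.~V.~Fyodorov, \emph{On statistics of bi-orthogonal eigenvectors in real and complex Ginibre ensembles: combining partial Schur decomposition with supersymmetry}, Comm.\ Math.\ Phys.\ 363 (2018), 579--603.
\bibitem{ginibre} J.~Ginibre, \emph{Statistical ensembles of complex, quaternion, and real matrices}, J.\ Math.\ Phys.\ 6 (1965), 440--449.
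\bibitem{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Bethe algebra of Gaudin model, Calogero--Moser space and Cherednik algebra}, arXiv:0906.5185.
\bibitem{Noda} K.~Noda, \emph{Determinantal structure of the conditional expectation of the overlaps for the induced Ginibre unitary ensemble}, arXiv:2310.15362; \emph{Determinantal structure of the overlaps for induced spherical unitary ensemble}, arXiv:2312.12690.
\bibitem{Osman} M.~Osman, \emph{Universality for diagonal eigenvector overlaps of non-Hermitian random matrices}, arXiv preprint (2024).
\bibitem{Purbhoo} K.~Purbhoo, \emph{An identity in the Bethe subalgebra of $\C[\Sym_n]$}, arXiv:2207.05743.
\bibitem{WS} M.~Walters and S.~Starr, \emph{A note on mixed matrix moments for the complex Ginibre ensemble}, J.\ Math.\ Phys.\ 56 (2015); arXiv:1409.4494.
\bibitem{Wilson} G.~Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent.\ Math.\ 133 (1998), 1--41.
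\end{thebibliography}

\end{document}
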